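\documentclass[nofootinbib,prd,amsmath,amsfonts,amssymb]{revtex4}
\usepackage{slashed}
\DeclareMathOperator{\tr}{tr}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\del}{\partial}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\lr}{\overleftrightarrow{D}}

\begin{document}
\title{The Complete Dimension-Six Action out of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dimension-six matter terms that a loop with one graviton induces in an arbitrary renormalizable theory on a three-brane in $4+\delta$ dimensions. The result is given on shell and in closed form. It includes masses, curvature couplings, and the operators with five and six fields. It is gauge independent, and a common cut-off on the graviton propagators enters only through an overall factor. We use it to decide whether gravity generates Lee-Wick terms, a question that Rodigast and Schuster examined off shell in one gauge. For the two systems they studied, the induced action turns out to be of Lee-Wick form after all, but with a tachyonic sign. For $\delta\ge1$ and a common curvature coupling of the scalars, no theory with charged matter, Yukawa couplings or quartic couplings yields Lee-Wick terms with positive squared masses. For the standard model we exclude Lee-Wick terms of either sign, for every $\delta\geq0$ and every curvature coupling of the Higgs field.
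\end{abstract}
\maketitle

\section{Introduction}
The Higgs mass is quadratically sensitive to heavy physics. One proposal for removing this sensitivity is the Lee-Wick standard model of Grinstein, O'Connell, and Wise \cite{GOW}, which builds on the finite electrodynamics of Lee and Wick \cite{LW}. Every field receives one higher derivative term,
\begin{equation}\label{eq:LW0}
\tfrac{1}{M_A^2}\tr(D^\mu F_{\mu\nu})^2\,,\qquad
-\tfrac{1}{M_\phi^2}|D^2\phi|^2\,,\qquad
\tfrac{i}{M_\psi^2}\bar\psi\s{D}^3\psi\,,
\end{equation}
and with it a massive partner of negative norm.

The first of these operators also occurs among the one-loop divergences of Einstein-Yang-Mills theory \cite{EYM}. Wu and Zhong \cite{WZ} concluded from two-point functions that gravity produces Lee-Wick partners, and that large extra dimensions \cite{ADD} bring their masses down to the TeV scale. Rodigast and Schuster \cite{RS} objected. They computed vertex functions of fermions and scalars in de~Donder gauge and found counterterms other than \eqref{eq:LW0}.

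That comparison was made off shell, which leaves the question open for three reasons. Off-shell coefficients depend on the gauge, as noted in \cite{RS}. Terms proportional to the field equations can be changed at will by field redefinitions \cite{Arzt}, a point made for gravitational corrections in \cite{ADE}. Finally, the field equations turn \eqref{eq:LW0} into operators with four, five, and six matter fields. These have graviton corrections of their own, which were not computed.

Parts of the on-shell answer are known. In four dimensions, Baratella et al.\ \cite{BHRSW} obtained the divergences of general massless theories for amplitudes with up to four legs, and purely scalar theories are covered by \cite{BKK}. With extra dimensions, Contino et al.\ \cite{CPRS} showed how gauge independence comes about on a brane. They computed pole masses, the anomalous magnetic moment, and one combination of electroweak precision observables. The remaining effects of loops with a graviton and a gauge boson were estimated by dimensional analysis \cite{CPRS,GS}.

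Here we derive the whole dimension-six action at first order in Newton's constant, for any renormalizable matter theory and any $\delta$. It is stated in Eqs.~\eqref{eq:G6}, \eqref{eq:Z2}, and \eqref{eq:Z0}. To our knowledge it is new for $\delta>0$ beyond the observables just listed. For $\delta=0$ the new part consists of the five- and six-field operators and the mass terms of theories with gauge fields and fermions. Section~\ref{sec:LW} then settles the Lee-Wick question independently of gauge and field variables.

\section{Formalism}
We use the geometry of \cite{RS}. Gravitons propagate on $\mathbb{R}^4\times T^\delta$ and matter lives on a three-brane. We work in Euclidean signature, at first order in $\kappa^2=32\pi/M_{\text{Pl}}^2$ and at zeroth order in the brane tension. With the induced metric $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$, the matter action is
\begin{equation}\label{eq:S}
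S=\int\! d^4x\sqrt g\,\Bigl[\tfrac14F^A_{\mu\nu}F^{A\mu\nu}+\tfrac12D_\mu\phi\cdot D^\mu\phi+V(\phi)+\tfrac12\mathcal R\,\phi\cdot\xi\phi+\tfrac12\bar\Psi(\s D+M)\Psi\Bigr].
\end{equation}
The scalars are real, $V$ is at most quartic, and $\xi$ is a gauge-invariant symmetric matrix, with $\xi=1/6$ the conformal value. In $D_\mu=\del_\mu+A_\mu^AT^A$ the anti-Hermitian generators contain the gauge couplings, and $[D_\mu,D_\nu]=F_{\mu\nu}$.

The fermions are collected in Majorana spinors, $\bar\Psi=\Psi^TC$, so chiral theories are included. We write $M=m+Y_a\phi_a=M_LP_L+M_L^*P_R$ with $M_L$ symmetric, so that $\gamma_\mu M=M^\dagger\gamma_\mu$. The bilinears $\bar\Psi_1M\Psi_2$ and $\bar\Psi_1\gamma_\mu T^A\Psi_2$ are symmetric under $1\leftrightarrow2$, and $\bar\Psi_1\gamma_\mu\Psi_2$ is antisymmetric.

The flat-space field equations are
\begin{equation}\label{eq:eom}
D_\mu F_{\mu\nu}=j_\nu\equiv j^s_\nu+j^f_\nu\,,\qquad D^2\phi=V'+y\,,\qquad \s D\Psi=-M\Psi\,,
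\end{equation}
where
\begin{equation}
j^{sA}_\mu=D_\mu\phi\cdot T^A\phi\,,\qquad j^{fA}_\mu=\tfrac12\bar\Psi\gamma_\mu T^A\Psi\,,\qquad y_a=\tfrac12\bar\Psi Y_a\Psi\,.
\end{equation}
The sign $\simeq$ denotes equality up to total derivatives and \eqref{eq:eom}. Terms related by $\simeq$ have the same effect on the $S$-matrix at this order \cite{Arzt}. Mass parameters are included when we count dimensions.

\paragraph*{Diagrams.}
Only diagrams in which the graviton runs in the loop are needed. Tadpoles, including those with brane fluctuations, give a constant $\av{h_{\mu\nu}}\propto\delta_{\mu\nu}$ and merely change the unit of length \cite{CPRS}. The other diagrams describe graviton exchange between two stress tensors, one of which contains a matter loop. That loop is renormalized by the usual curved-space counterterms, including one for $\xi$, which we keep as an independent coupling. Divergences of the remaining Kaluza-Klein sum multiply products of two stress tensors and so have dimension eight or more.

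Expand \eqref{eq:S} around a solution of \eqref{eq:eom}, with matter fluctuations $\varphi$:
\begin{equation}
S=S_0+S_1[h]+q[\varphi,h]+\dots\,,\qquad q=\tfrac12\varphi\mathcal H\varphi+\varphi\,\mathcal J[h]+S_2[h]\,.
\end{equation}
The graviton loop contributes to the on-shell effective action the average over $h$ of the stationary value of $q$,
\begin{equation}
\mathcal W[h]=S_2[h]-\tfrac12\mathcal J[h]\,\mathcal H^{-1}\mathcal J[h]\,.
\end{equation}
Since $S_1[h]$ is invariant under Yang-Mills transformations, $\mathcal J$ is orthogonal to the gauge directions. Hence $\mathcal W$ does not depend on the Yang-Mills gauge used to invert $\mathcal H$.

We insert plane waves $h_{\mu\nu}=\epsilon_{\mu\nu}e^{\pm ikx}$ and expand for large $k$, as in the covariant derivative expansion \cite{CDE}. Terms of dimension $d$ come with $|k|^{4-d}$, so we need the coefficient of $k^{-2}$. Polynomials in $k$, such as $S_2$, do not contribute to it.

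\paragraph*{Gauge independence.}
A diffeomorphism with parameter $\varepsilon$ changes $h_{\mu\nu}$ by $2\del_{(\mu}\varepsilon_{\nu)}+\pounds_\varepsilon h_{\mu\nu}$. It shifts $\varphi$ by a term linear in $\varepsilon$ and the background, plus terms of order $\varepsilon\varphi$ and $\varepsilon h$. The latter multiply the field equations and drop out. A shift of $\varphi$ does not alter the stationary value of $q$. Invariance of $S$ therefore gives, to first order in $\varepsilon$,
\begin{equation}
\mathcal W[h+2\del\varepsilon]-\mathcal W[h]=-S_1[\pounds_\varepsilon h]\,.
\end{equation}
For $h\propto e^{ikx}$ and $\varepsilon\propto e^{-ikx}$ the tensor $\pounds_\varepsilon h$ is constant. The right-hand side is then an integrated stress tensor, which has dimension four. Thus longitudinal polarizations decouple from the dimension-six part of $\mathcal W$.

Let $n=k/|k|$ and $\theta_{\mu\nu}=\delta_{\mu\nu}-n_\mu n_\nu$. Up to longitudinal terms, every Lorentz-invariant graviton propagator on the brane has the form
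\begin{equation}
\Delta_2(k^2)P^{(2)}+\Delta_0(k^2)P^{(0)},\qquad
P^{(0)}_{\mu\nu\rho\sigma}=\tfrac13\theta_{\mu\nu}\theta_{\rho\sigma}\,,\quad
P^{(2)}_{\mu\nu\rho\sigma}=\tfrac12(\theta_{\mu\rho}\theta_{\nu\sigma}+\theta_{\mu\sigma}\theta_{\nu\rho})-P^{(0)}_{\mu\nu\rho\sigma}\,.
\end{equation}
The two functions are fixed by the exchange amplitude between conserved sources, so they do not depend on the bulk gauge. We can read them off from the de~Donder propagator, whose trace term is $-\delta_{\mu\nu}\delta_{\rho\sigma}/(\delta+2)$:
\begin{equation}\label{eq:Delta}
\Delta_2=\kappa^2\sum_{\vec n}\frac{f(k^2,m_{\vec n}^2)}{k^2+m_{\vec n}^2}\,,\qquad \Delta_0=\frac{\delta-1}{\delta+2}\,\Delta_2\,.
\end{equation}
Here $f\ge0$ is an arbitrary cut-off function. It acts on the neutral graviton line only, so it preserves Yang-Mills invariance and leaves no freedom of momentum routing.

Dropping further longitudinal terms, the spin-0 part is equivalent to $h_{\mu\nu}=2\sigma\delta_{\mu\nu}$ with $\av{\sigma\sigma}=\Delta_0/12$. The induced dimension-six Lagrangian is therefore
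\begin{equation}\label{eq:G6}
\L_6=-\tfrac12I_2Z_2-\tfrac1{24}I_0Z_0\,,\qquad I_s=\int\!\frac{d^4k}{(2\pi)^4}\frac{\Delta_s(k^2)}{k^2}\,,
\end{equation}
and the counterterm is $-\L_6$. Here $Z_s$ is the coefficient of $k^{-2}$ in $\mathcal J\mathcal H^{-1}\mathcal J$, averaged over $n$. For $Z_2$ the polarizations are summed to $P^{(2)}$, and for $Z_0$ we set $\sigma=e^{\pm ikx}$. The momentum shell used in \cite{RS} gives
\begin{equation}
I_2=\frac{16}{(4\pi)^{1+\delta/2}\,\Gamma(1+\delta/2)}\,\frac{\Lambda^\delta-\mu^\delta}{\delta\,M_\star^{\delta+2}}\,,
\end{equation}
where $M_\star$ is the bulk Planck mass. For $\delta=0$ this becomes $(\kappa^2/8\pi^2)\ln(\Lambda/\mu)$. The region where $|k|$ is comparable to the external scales $E$, and the higher terms of the expansion, are UV finite for $\delta=0$. For $\delta>0$ they are suppressed by powers of $E/\Lambda$.

\paragraph*{The expansion.}
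Let $a_\mu$, $\varphi_s$, and $\eta$ be the gauge, scalar, and fermion fluctuations. We add the gauge-fixing term $\frac12(D_\mu a^A_\mu+\varphi_s\cdot T^A\phi)^2$. The bosonic part of $\mathcal H$ is then $-D^2+U$, with diagonal blocks
\begin{equation}\label{eq:U}
U^{AC}_{\mu\nu}=-2f^{ABC}F^B_{\mu\nu}+\delta_{\mu\nu}\,T^A\phi\cdot T^C\phi\,,\qquad U_{ss}=V''+T^A\phi\otimes T^A\phi\,.
\end{equation}
The fermion enters through $\frac12\bar\eta(\s D+M)\eta+\varphi_i\,\bar\eta\,\Gamma_i\Psi$. The index $i$ runs over the bosons, with $\Gamma=\gamma_\mu T^A$ for gauge fields and $\Gamma=Y_a$ for scalars.

All sources below have the form $e^{ikx}(i|k|u+v)$ for bosons and $e^{ikx}\zeta$ for fermions, where $u$, $v$, $\zeta$ have dimensions $2$, $3$, $5/2$. An index $n$ will denote contraction with $n_\mu$. The propagators expand as
\begin{equation}
\frac1{k^2}+\frac{2iD_n}{|k|^3}+\frac{D^2-U-4D_n^2}{k^4}+\dots\,,\qquad
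-\frac{i\s n}{|k|}+\frac{\s n(\s D+M)\s n}{k^2}+\dots\,.
\end{equation}
Eliminating $\eta$ adds $(i/|k|)\bar\Psi\Gamma_i\s n\zeta$ to the bosonic source. It also corrects the bosonic operator by terms of dimension three, which first contribute at dimension seven. Collecting the terms of order $k^{-2}$ and integrating by parts, we find
\begin{equation}\label{eq:master}
Z=\av{(v-2D_nu)^2-(D_\mu u)^2-u\,Uu+\bar\zeta\,\s n(\s D+M)\s n\,\zeta+2u_i\,\bar\Psi\Gamma_i\s n\zeta}.
\end{equation}
In both applications $u$ has either only gauge or only scalar components. The off-diagonal block of $U$ is therefore not needed.

The averages follow from $\av{n_\mu n_\nu}=\frac14\delta_{\mu\nu}$ and $\av{n_\mu n_\nu n_\rho n_\sigma}=\frac1{24}(\delta_{\mu\nu}\delta_{\rho\sigma}+\text{2 terms})$. We also use $P^{(2)}_{\nu\alpha\nu\beta}=\frac53\theta_{\alpha\beta}$, and that $\av{P^{(2)}}$ is $\frac59$ times the projector on symmetric traceless tensors.

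\section{Gauge Fields}
A transverse traceless graviton couples through
\begin{equation}\label{eq:S1}
S_1=-\tfrac12\int\! d^4x\;h_{\mu\nu}\Bigl[F^A_{\mu\alpha}F^A_{\nu\alpha}+D_\mu\phi\cdot D_\nu\phi+\tfrac12\bar\Psi\gamma_\mu D_\nu\Psi\Bigr].
\end{equation}
Varying the gauge field gives the source
\begin{equation}
\del_\mu h_{\nu\alpha}F_{\mu\alpha}+h_{\mu\alpha}D_\mu F_{\alpha\nu}+h_{\nu\alpha}\bigl(D_\mu F_{\mu\alpha}-j^s_\alpha-\tfrac12j^f_\alpha\bigr).
\end{equation}
On shell this means
\begin{equation}\label{eq:uA}
u_\nu=\epsilon_{\nu\alpha}F_{n\alpha}\,,\qquad v_\nu=\epsilon_{\mu\alpha}D_\mu F_{\alpha\nu}+\tfrac12\epsilon_{\nu\alpha}j^f_\alpha\,.
\end{equation}

Write $D_\lambda F_{\mu\nu}=\frac13(\delta_{\lambda\mu}j_\nu-\delta_{\lambda\nu}j_\mu)+B_{\lambda\mu\nu}$, where $B$ is traceless. The Bianchi identity gives $B_{\lambda\mu\nu}B_{\mu\lambda\nu}=\frac12B^2$, and hence $\av{B_{nn\alpha}B_{nn\alpha}}=\frac1{16}B^2$. Together with an integration by parts it also gives
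\begin{equation}\label{eq:DF2}
(D_\lambda F_{\mu\nu})^2=\tfrac23j^2+B^2\simeq2j^2-2\O_F\,,\qquad \O_F=f^{ABC}F^A_{\mu\nu}F^B_{\nu\lambda}F^C_{\lambda\mu}\,.
\end{equation}
In these variables
\begin{equation}
v_\nu-2D_nu_\nu=-\epsilon_{\nu\alpha}(j-\tfrac12j^f)_\alpha+\epsilon_{\mu\alpha}B_{\mu\alpha\nu}-2\epsilon_{\nu\alpha}B_{nn\alpha}\,.
\end{equation}
The currents and $B$ belong to different rotation representations and do not interfere after averaging. Each of the last two terms has mean square $\frac5{12}B^2$. Their cross term is $-4(\frac12+\frac13)\av{B_{nn\alpha}B_{nn\alpha}}=-\frac5{24}B^2$. With $\O_{F\phi}=|F_{\mu\nu}\phi|^2$, the first three terms of \eqref{eq:master} are
\begin{align}
\av{(v-2D_nu)^2}&=\tfrac54(j-\tfrac12j^f)^2+\tfrac58B^2\,,\notag\\
\av{(D_\mu u)^2}&=\tfrac5{12}\bigl(\tfrac23j^2+B^2\bigr)\,,\\
\av{uUu}&=\tfrac53\av{f^{ABC}F^A_{n\alpha}F^B_{\alpha\beta}F^C_{n\beta}}+\tfrac5{12}\O_{F\phi}=\tfrac5{12}(\O_{F\phi}-\O_F)\,.\notag
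\end{align}
By \eqref{eq:DF2}, $B^2\simeq\frac43j^2-2\O_F$, and the gauge fields contribute
\begin{equation}\label{eq:ZA}
Z_2^{\text{gauge}}\simeq\tfrac54\bigl(j^s+\tfrac12j^f\bigr)^2-\tfrac5{12}\O_{F\phi}\,.
\end{equation}
The operator $\O_F$ has cancelled, and it does not occur in any other contribution. It is therefore absent in every gauge, which was left open in \cite{RS}.

\section{Fermions}
Define the $\gamma$-traceless part of the derivative, $\hat\Psi_\nu=D_\nu\Psi-\frac14\gamma_\nu\s D\Psi$. The source following from \eqref{eq:S1} is
\begin{equation}
\zeta=-\tfrac12\epsilon_{\mu\nu}\gamma_\mu\hat\Psi_\nu\,,\qquad \bar\zeta=\tfrac12\epsilon_{\mu\nu}\bar{\hat\Psi}_\nu\gamma_\mu\,.
\end{equation}
Let $\gamma^\perp_\mu=\theta_{\mu\nu}\gamma_\nu$, which anticommutes with $\s n$. Next to $\hat\Psi_\sigma$ or $\bar{\hat\Psi}_\sigma$ we may replace $\gamma^\perp_\sigma$ by $-n_\sigma\s n$.

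We begin with the derivative term in \eqref{eq:master}. It contains the matrix $P^{(2)}_{\mu\nu\rho\sigma}\gamma_\mu\s n\gamma_\lambda\s n\gamma_\rho$ between $\bar{\hat\Psi}_\nu$ and $D_\lambda\hat\Psi_\sigma$. Anticommuting $\gamma^\perp_\nu$ to the left and $\gamma^\perp_\sigma$ to the right turns this matrix into
\begin{equation}
\tfrac32\theta_{\nu\sigma}\gamma_\lambda-4\theta_{\nu\sigma}n_\lambda\s n-\tfrac56n_\nu n_\sigma\gamma_\lambda+(\theta_{\sigma\lambda}n_\nu+\theta_{\nu\lambda}n_\sigma)\s n\,.
\end{equation}
In the average, terms proportional to $\gamma_\nu$ or $\gamma_\sigma$ drop out. What is left is
\begin{equation}
\bigl(\tfrac98-\tfrac56-\tfrac5{24}-\tfrac1{12}\bigr)\delta_{\nu\sigma}\gamma_\lambda=0\,.
\end{equation}

For the other two fermionic terms we use
\begin{equation}
P^{(2)}_{\mu\nu\rho\sigma}\gamma_\mu\gamma_\rho=\tfrac52\theta_{\nu\sigma}-\tfrac56\gamma^\perp_\nu\gamma^\perp_\sigma\,.
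\end{equation}
Between $\gamma$-traceless spinors this averages to $\frac53\delta_{\nu\sigma}$. With $u$ from \eqref{eq:uA} we obtain
\begin{align}
\av{\bar\zeta\s nM\s n\zeta}&=-\tfrac5{12}\bar{\hat\Psi}_\nu M\hat\Psi_\nu\,,\label{eq:fM}\\
\av{2u_i\bar\Psi\Gamma_i\s n\zeta}&=\av{\bar\Psi\bigl(\tfrac52\s nF_{n\sigma}-\tfrac56n_\sigma\gamma_\alpha F_{n\alpha}\bigr)\hat\Psi_\sigma}=\tfrac56\bar\Psi\gamma_\mu F_{\mu\sigma}\hat\Psi_\sigma\,.\label{eq:fF}
\end{align}

It remains to apply the field equations. We define
\begin{equation}
\O_D=\bar\Psi M\gamma_\mu(D_\mu M)\Psi\,,\qquad\O_M=\bar\Psi MM^\dagger M\Psi\,,\qquad\O_{F\psi}=\bar\Psi M\gamma_\mu\gamma_\nu F_{\mu\nu}\Psi\,.
\end{equation}
On shell,
\begin{equation}
\hat\Psi_\nu=D_\nu\Psi+\tfrac14\gamma_\nu M\Psi\,,\qquad
D^2\Psi=\bigl(M^\dagger M-\gamma_\mu(D_\mu M)-\tfrac12\gamma_\mu\gamma_\nu F_{\mu\nu}\bigr)\Psi\,.
\end{equation}
The symmetry of the bilinears implies $D_\nu\bar\Psi MD_\nu\Psi\simeq y\cdot D^2\phi-\bar\Psi MD^2\Psi$ and $\bar\Psi\gamma_\mu T^AD_\sigma\Psi=D_\sigma j^{fA}_\mu$. Therefore
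\begin{align}
\bar{\hat\Psi}_\nu M\hat\Psi_\nu&=D_\nu\bar\Psi MD_\nu\Psi+\tfrac14\O_M\simeq y\cdot D^2\phi+\O_D-\tfrac34\O_M+\tfrac12\O_{F\psi}\,,\\
\bar\Psi\gamma_\mu F_{\mu\sigma}\hat\Psi_\sigma&\simeq j\cdot j^f+\tfrac14\O_{F\psi}\,.
\end{align}
The dipole operator cancels between \eqref{eq:fM} and \eqref{eq:fF}, and
\begin{equation}\label{eq:Zf}
Z_2^{\text{fermion}}\simeq\tfrac56\,j\cdot j^f-\tfrac5{12}\bigl(y\cdot D^2\phi+\O_D-\tfrac34\O_M\bigr)\,.
\end{equation}

\section{Scalars}
We first record two identities. Let $b$ be a gauge-invariant symmetric matrix, and set $\chi=b\phi$ and $j^{[b]A}_\mu=D_\mu\phi\cdot T^Ab\phi$. Integration by parts gives
\begin{equation}
D_\mu D_\nu\chi\cdot D_\nu D_\mu\chi\simeq(D^2\chi)^2+D_\mu\chi\cdot F_{\mu\nu}D_\nu\chi\simeq(D^2\chi)^2+j\cdot j^{[b^2]}+\tfrac12|F_{\mu\nu}\chi|^2\,.
\end{equation}
Let $\chi_{\mu\nu}$ be the symmetric traceless part of $D_\mu D_\nu\chi$. Since the antisymmetric part is $\frac12F_{\mu\nu}\chi$,
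\begin{equation}\label{eq:ids}
\begin{aligned}
(D_\mu D_\nu\chi)^2&\simeq(D^2\chi)^2+j\cdot j^{[b^2]}+|F_{\mu\nu}\chi|^2\,,\\
\chi_{\mu\nu}^2&\simeq\tfrac34(D^2\chi)^2+j\cdot j^{[b^2]}+\tfrac34|F_{\mu\nu}\chi|^2\,.
\end{aligned}
\end{equation}

\paragraph*{Spin 2.}
The scalar source from \eqref{eq:S1} has $u=0$ and $v=\epsilon_{\mu\nu}D_\mu D_\nu\phi$. Equation \eqref{eq:ids} with $b=1$ yields
\begin{equation}\label{eq:Zs}
Z_2^{\text{scalar}}=\tfrac59\phi_{\mu\nu}^2\simeq\tfrac5{12}(D^2\phi)^2+\tfrac59\,j\cdot j^s+\tfrac5{12}\O_{F\phi}\,.
\end{equation}
The last term cancels the one in \eqref{eq:ZA}. Adding \eqref{eq:ZA}, \eqref{eq:Zf}, and \eqref{eq:Zs} gives the complete spin-2 contribution,
\begin{equation}\label{eq:Z2}
\boxed{\;Z_2\simeq\tfrac{65}{36}(j^s)^2+\tfrac{95}{36}\,j^s\!\cdot j^f+\tfrac{55}{48}(j^f)^2+\tfrac5{12}\Bigl[V'\cdot(V'+y)-\O_D+\tfrac34\O_M\Bigr].\;}
\end{equation}

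\paragraph*{Spin 0.}
From now on $b=1-6\xi$. For $h_{\mu\nu}=2\sigma\delta_{\mu\nu}$ we rescale $\phi\to e^{-\sigma}\phi$ and $\Psi\to e^{-3\sigma/2}\Psi$. Only the terms that break Weyl invariance still couple to $\sigma$:
\begin{equation}
S_1=\int\! d^4x\,\Bigl[\tfrac12(\del^2\sigma)\,\phi\cdot\chi+\sigma\Theta+\tfrac12\sigma\bar\Psi m\Psi\Bigr],\qquad\Theta=4V-\phi\cdot V'\,.
\end{equation}
We remove the term $\del^2\sigma\,\chi$ from the scalar source by the shift $\varphi_s\to\varphi_s+\sigma\chi$, made before gauge fixing. The shift adds $\mathcal H(\sigma\chi)$ to $\mathcal J$ and changes $S_2$ only by a polynomial in $k$. Using $\chi\cdot T^A\phi=0$, the sources become
\begin{equation}
u_s=-2D_n\chi\,,\qquad v_s=w-D^2\chi\,,\qquad v^A_\mu=2j^{[b]A}_\mu\,,\qquad\zeta=N\Psi\,,
\end{equation}
with $u^A_\mu=0$ and
\begin{equation}
w=V''\chi+\Theta'\,,\qquad N=m+Y_a\chi_a\,.
\end{equation}
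Since $v_s-2D_nu_s=w+4\chi_{nn}$, the five terms of \eqref{eq:master} are
\begin{align}
\av{(v-2D_nu)^2}&=w^2+\tfrac43\chi_{\mu\nu}^2+4(j^{[b]})^2\,,\notag\\
\av{(D_\mu u)^2}&=(D_\mu D_\nu\chi)^2\,,\notag\\
\av{uUu}&=D_\mu\chi\cdot V''D_\mu\chi+(j^{[b]})^2\,,\\
\av{\bar\zeta\s n(\s D+M)\s n\zeta}&\simeq-\tfrac12\bar\Psi N\gamma_\mu(D_\mu N)\Psi+\tfrac12\bar\Psi NN^\dagger M\Psi+\bar\Psi NM^\dagger N\Psi\,,\notag\\
\av{2u_i\bar\Psi\Gamma_i\s n\zeta}&=-\bar\Psi(D_\mu N)\gamma_\mu N\Psi=\bar\Psi N\gamma_\mu(D_\mu N)\Psi\,.\notag
\end{align}
By \eqref{eq:ids}, $\frac43\chi_{\mu\nu}^2-(D_\mu D_\nu\chi)^2\simeq\frac13j\cdot j^{[b^2]}$. Hence
\begin{equation}\label{eq:Z0}
\boxed{\;\begin{aligned}
Z_0\simeq{}&w^2-D_\mu\chi\cdot V''D_\mu\chi+3(j^{[b]})^2+\tfrac13\,j\cdot j^{[b^2]}\\
&+\tfrac12\bar\Psi N\gamma_\mu(D_\mu N)\Psi+\tfrac12\bar\Psi NN^\dagger M\Psi+\bar\Psi NM^\dagger N\Psi\,.
\end{aligned}\;}
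\end{equation}

\section{The Induced Action}
Equations \eqref{eq:G6}, \eqref{eq:Z2}, and \eqref{eq:Z0} are our main result. They contain no explicit field strength, so $F^3$, $F^2\phi^2$, and dipole operators are absent for every $\delta$, $\xi$, and $f$. This extends the four-dimensional helicity rule of \cite{BHRSW} and the cancellations observed for particular regulators in \cite{CPRS,GS}.

Now let all scalars have the same $\xi$, as in the standard model. We also drop terms with mass parameters, which are operators of lower dimension. Then $w=3bV'$, $N=bM$, and $-D_\mu\phi\cdot V''D_\mu\phi\simeq V'\cdot(V'+y)$. The result depends on $\delta$ and $\xi$ only through $I_2$ and
\begin{equation}
\rho=(1-6\xi)^2\,\frac{I_0}{I_2}=(1-6\xi)^2\,\frac{\delta-1}{\delta+2}\,.
\end{equation}
It reads
\begin{equation}\label{eq:L6}
\L_6\simeq c_{ss}(j^s)^2+c_{sf}\,j^s\!\cdot j^f+c_{ff}(j^f)^2+c_VV'^2+c_y\,V'\!\cdot y+c_D\O_D+c_M\O_M\,,
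\end{equation}
with
\begin{equation}\label{eq:c}
\begin{gathered}
c_{ss}=-\frac{65+10\rho}{72}I_2\,,\qquad c_{sf}=-\frac{95+\rho}{72}I_2\,,\qquad c_{ff}=-\frac{55}{96}I_2\,,\\
c_V=-\frac{5+10\rho}{24}I_2\,,\qquad c_y=-\frac{5+\rho}{24}I_2\,,\qquad c_D=\frac{10-\rho}{48}I_2\,,\qquad c_M=-\frac{5+2\rho}{32}I_2\,.
\end{gathered}
\end{equation}

\paragraph*{The standard model.}
We use the Warsaw basis \cite{Warsaw}, the quartic potential $\lambda|H|^4$, and the Yukawa potential
\begin{equation}
\mathcal Y=\bar lY_eeH+\bar qY_uu\tilde H+\bar qY_ddH+\text{h.c.}
\end{equation}
The Minkowski Lagrangian is $-\L_6$, in which $j\cdot j$ becomes $-J_\mu J^\mu$ with the usual gauge currents. The operator $\O_D$ becomes $-\sum_\psi\bar\psi\gamma^\mu(M_\psi^\dagger i\lr_\mu M_\psi)\psi$, where $M_\psi\psi$ is the Yukawa source produced by the chiral field $\psi$. We further need $V'^2=8\lambda^2Q_H$, $V'\cdot y=2\lambda|H|^2\mathcal Y$, and
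\begin{equation}
(H^\dagger i\lr_\mu H)^2\simeq4Q_{HD}+Q_{H\Box}\,,\qquad(H^\dagger i\lr{}^I_\mu H)^2\simeq3Q_{H\Box}+8\lambda Q_H+2|H|^2\mathcal Y\,.
\end{equation}
The four-fermion terms are $c_{ff}J^{fA}_\mu J^{fA\mu}$. With hypercharges $\mathsf y_\psi$, the other nonzero coefficients are
\begin{equation}\label{eq:SM}
\begin{gathered}
C_H=2\lambda g^2c_{ss}-8\lambda^2c_V\,,\qquad C_{H\Box}=\tfrac14(g'^2+3g^2)c_{ss}\,,\qquad C_{HD}=g'^2c_{ss}\,,\\
C_{\psi H}=\bigl(\tfrac12g^2c_{ss}-2\lambda c_y-2c_MY_\psi Y_\psi^\dagger\bigr)Y_\psi\,,\qquad C_{Hud}=2c_DY_u^\dagger Y_d\,,\\
C^{(1)}_{H\psi}=\tfrac12g'^2\mathsf y_\psi c_{sf}+c_DK^{(1)}_\psi\,,\qquad C^{(3)}_{H\psi}=\tfrac14g^2c_{sf}+c_DK^{(3)}_\psi\,.
\end{gathered}
\end{equation}
The triplet coefficient exists only for $\psi=l,q$, and the flavor matrices are
\begin{equation}
\begin{gathered}
K^{(1)}_e=Y_e^\dagger Y_e\,,\qquad K^{(1)}_d=Y_d^\dagger Y_d\,,\qquad K^{(1)}_u=-Y_u^\dagger Y_u\,,\qquad K^{(1)}_l=K^{(3)}_l=-\tfrac12Y_eY_e^\dagger\,,\\
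K^{(1)}_q=\tfrac12(Y_uY_u^\dagger-Y_dY_d^\dagger)\,,\qquad K^{(3)}_q=-\tfrac12(Y_uY_u^\dagger+Y_dY_d^\dagger)\,.
\end{gathered}
\end{equation}

For light fermions we can substitute $j^f=j-j^s$ and express $j$ through the field strength. The corrections are then universal, and all four electroweak parameters of \cite{BPRS} follow:
\begin{equation}
\begin{gathered}
W=Y=-2m_W^2c_{ff}=\tfrac{55}{48}m_W^2I_2\,,\qquad\hat S=2m_W^2(c_{sf}-2c_{ff})=-\tfrac{25+2\rho}{72}m_W^2I_2\,,\\
\hat T=-2m_W^2\tan^2\!\theta_W\,(c_{ss}-c_{sf}+c_{ff})=\tfrac{5+4\rho}{16}\tan^2\!\theta_W\,m_W^2I_2\,.
\end{gathered}
\end{equation}

\paragraph*{Checks.}
The derivation does not rely on the following three comparisons.

First, the current terms can be recomputed in de~Donder gauge for an Abelian theory with $\xi=0$. On shell, the Green functions of \cite{RS} amount to\footnote{We assign the momentum $q$ in the fermion vertex of \cite{RS} to the barred spinor. Only then does the trace part of that vertex reduce to the vertex of $\s D^3$, as Weyl invariance requires.}
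\begin{equation}\label{eq:chk1}
-I_2\Bigl[\tfrac1{12}j^2+\tfrac1{48}j\cdot j^f+\tfrac{\delta}{48(\delta+2)}j\cdot j^s\Bigr].
\end{equation}
The missing diagrams have four matter legs. They equal $-\frac12I_2\av{v^2}$, where $v$ is the photon source proportional to the currents after the hard scalars and fermions have been eliminated. It has only components $i$ orthogonal to $n$,
\begin{equation}
v_i=-(h_{il}-\tfrac12h_{\mu\mu}\delta_{il})j^s_l-\tfrac12(h_{il}-h_{nn}\delta_{il})j^f_l-h_{in}j_n\,.
\end{equation}
Contracting with the de~Donder tensor gives
\begin{equation}\label{eq:chk2}
-I_2\Bigl[\bigl(\tfrac{15}{16}-\tfrac3{8(\delta+2)}\bigr)(j^s)^2+\tfrac98\,j^s\!\cdot j^f+\tfrac{15}{32}(j^f)^2\Bigr].
\end{equation}
The sum of \eqref{eq:chk1} and \eqref{eq:chk2} reproduces $c_{ss}$, $c_{sf}$, and $c_{ff}$ for all $\delta$.

Second, for a free scalar of mass $m$ with $\xi=0$, Eqs.~\eqref{eq:Z2} and \eqref{eq:Z0} shift $m^2$ by $-\frac{5\delta}{4(\delta+2)}m^4I_2$. Mode by mode, this is the $m^4\ln\Lambda$ term of the pole mass in Eq.~(3.3) of \cite{CPRS}.

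Third, for $\delta=0$ tree-level spin-0 exchange is equivalent to $C_{H\Box}=\rho\kappa^2/24$. The $\rho$ dependence of \eqref{eq:SM} must therefore reproduce the known mixing of $Q_{H\Box}$ into other operators. With $\dot C=16\pi^2\mu\,dC/d\mu$, it gives
\begin{equation}
\begin{aligned}
\dot C_H&=\bigl(\tfrac{40}3g^2\lambda-160\lambda^2\bigr)C_{H\Box}\,,&\dot C_{HD}&=\tfrac{20}3g'^2C_{H\Box}\,,\\
\dot C_{eH}&=\bigl(\tfrac{10}3g^2-4\lambda-6Y_eY_e^\dagger\bigr)Y_eC_{H\Box}\,,\quad&\dot C^{(3)}_{Hl}&=\bigl(\tfrac16g^2-\tfrac12Y_eY_e^\dagger\bigr)C_{H\Box}\,,
\end{aligned}
\end{equation}
in agreement with \cite{JMT}.

The massless four-field terms for $\delta=0$ were first determined in \cite{BHRSW}. We have not compared our coefficients with theirs term by term.

\section{Lee-Wick Terms}\label{sec:LW}
The most general Euclidean version of \eqref{eq:LW0} is
\begin{equation}
\L_{\text{LW}}=\tfrac12D_\mu F_{\mu\nu}\cdot L_AD_\lambda F_{\lambda\nu}+\tfrac12D^2\phi\cdot L_\phi D^2\phi-\tfrac12\bar\Psi\s D^3L_\psi\Psi\,.
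\end{equation}
Here $L_A$, $L_\phi$, and $L_\psi$ are gauge-invariant Hermitian matrices of inverse squared masses. Models with several partners per field \cite{CL} have the same dimension-six terms. On shell,
\begin{equation}\label{eq:LWos}
\L_{\text{LW}}\simeq\tfrac12j\cdot L_Aj+\tfrac12(V'+y)\cdot L_\phi(V'+y)-\tfrac12\bar\Psi ML_\psi\gamma_\mu(D_\mu M)\Psi+\tfrac12\bar\Psi ML_\psi M^\dagger M\Psi\,.
\end{equation}
We ask when \eqref{eq:L6} and \eqref{eq:LWos} agree up to field redefinitions and changes of the renormalizable couplings. Only the mass-independent parts matter for this.

\paragraph*{The systems of Ref.~\cite{RS}.}
If gauge fields couple only to fermions, then $\L_6\simeq c_{ff}(D_\mu F_{\mu\nu})^2$. If they couple only to scalars, then $\L_6\simeq c_{ss}(D_\mu F_{\mu\nu})^2+c_V(D^2\phi)^2$. Both are of Lee-Wick form. The additional off-shell operators in these two systems can thus be removed by field redefinitions, and they do not by themselves exclude Lee-Wick terms.

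What distinguishes the induced action is its sign. For fermionic matter,
\begin{equation}
\frac1{M_A^2}=-\frac{55}{48}I_2<0\,.
\end{equation}
This is the sign produced by an ordinary heavy vector of positive norm. Read as a Lee-Wick term, it would describe a tachyon.

\paragraph*{Positive squared masses.}
The sign obstruction is general.

\emph{Let $I_2>0$ and $\rho>-\frac12$, which includes every $\xi$ for $\delta\ge1$. If $\L_6\simeq\L_{\mathrm{LW}}$ with $L_A,L_\phi,L_\psi\ge0$, then there is no charged matter, no quartic coupling, and no Yukawa coupling.}

To prove this, note that \eqref{eq:L6} and \eqref{eq:LWos} contain five types of operators:
\begin{enumerate}
\item $r_{abcd}(\phi_aD_\mu\phi_b)(\phi_cD_\mu\phi_d)$, with $r$ antisymmetric in each pair and symmetric under their exchange;
\item a fermion current times $\phi_{[a}D_\mu\phi_{b]}$;
\item four fermions;
\item $\phi^3\Psi^2$;
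\item $\phi^6$.
\end{enumerate}
If a combination of them vanishes on shell, its four-point contact amplitudes vanish. For the second and third type this directly sets the operator to zero. For the first type the amplitude is proportional to
\begin{equation}
r_{1234}(t-u)+r_{1342}(u-s)+r_{1423}(s-t)\,,
\end{equation}
with Mandelstam variables $s,t,u$. It vanishes only if $r$ is totally antisymmetric, and then the operator is zero as well. The five-point amplitudes and then the six-point amplitudes are now pure contact terms, so the last two types also vanish. We may therefore compare the types separately.

For $\rho>-\frac12$ the coefficients $c_{ss}$, $c_V$, $c_M$, and $c_{ff}$ are all negative. Each matrix in parentheses below is hence positive definite.
\begin{itemize}
\item The first type gives $j^s\cdot(L_A-2c_{ss})j^s=0$. So $j^s=0$, and the scalars are neutral.
\item The fifth type gives $V'\cdot(L_\phi-2c_V)V'=0$. So the quartic potential vanishes.
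\item The fourth type now gives $\bar\Psi M(L_\psi-2c_M)M^\dagger M\Psi=0$. Contracting its left-handed coefficient with the symmetric matrix $M_L^\dagger$ yields $\tr[(L_\psi-2c_M)(M_L^\dagger M_L)^2]=0$. So the Yukawa couplings vanish.
\item The third type reduces to $j^f\cdot(L_A-2c_{ff})j^f=0$. Diagonalize the matrix, with eigenvalues $\ell_A>0$, and let $t^A$ be the corresponding Hermitian generators on left-handed fermions. By the Fierz identity, $\sum_A\ell_A\,t^A\otimes t^A$ vanishes on symmetric tensors. Thus $\sum_A\ell_A(z^\dagger t^Az)^2=0$ for all vectors $z$, and the fermions are neutral.
\end{itemize}
This proves the statement.

\paragraph*{The standard model with arbitrary signs.}
One might still try to give the Lee-Wick terms the sign of the counterterm, or to leave their signs free. For the standard model this fails too. Using first-generation components of the Wilson coefficients, define
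\begin{equation}
X_1=\frac{C_{HD}+\frac34C_{eu}}{g'^2}\,,\qquad
X_2=\frac{4\bigl(C^{(3)}_{Hl}-C^{(1)}_{Hl}-C^{(3)}_{lq}+\frac38C_{eu}\bigr)}{g^2+g'^2}\,.
\end{equation}

Both vanish for \eqref{eq:LWos}, whatever the matrices $L$ are. The gauge terms give
\begin{equation}
C_{HD}=-\tfrac34C_{eu}=-2C^{(1)}_{Hl}=\tfrac12g'^2L_{U(1)}\,,\qquad C^{(3)}_{Hl}=C^{(3)}_{lq}=\tfrac14g^2L_{SU(2)}\,,
\end{equation}
and drop out of $X_1$ and $X_2$. Among the coefficients used, the fermion terms affect only $C^{(1)}_{Hl}$ and $C^{(3)}_{Hl}$, by equal amounts. The Higgs term affects none of them, since each of its four-fermion operators contains both doublets and singlets.

For gravity, $C_{eu}=-\frac43g'^2c_{ff}$ and $C^{(3)}_{lq}=\frac12g^2c_{ff}$. Together with \eqref{eq:c} and \eqref{eq:SM} this gives
\begin{equation}
X_1=c_{ss}-c_{ff}=-\frac{95+40\rho}{288}I_2\,,\qquad X_2=c_{sf}-2c_{ff}=-\frac{25+2\rho}{144}I_2\,,
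\end{equation}
and therefore
\begin{equation}\label{eq:nogo}
\boxed{\;X_1-10X_2=\tfrac{45}{32}\,I_2\neq0\,.\;}
\end{equation}

\emph{Neither the induced action of the standard model nor its counterterm is equivalent to Lee-Wick terms, for any $\delta\ge0$, any $\xi$, and any choice of the Lee-Wick mass matrices.}

Because $\rho$ has dropped out, \eqref{eq:nogo} does not use the relation between $\Delta_0$ and $\Delta_2$ in \eqref{eq:Delta}. It also holds if the spin-0 and spin-2 modes are cut off differently, or if the spin-0 modes are given other masses. For $\delta=0$ one may in addition redefine the metric, which trades a change of $\xi$ for a change of $C_{H\Box}$. This does not affect \eqref{eq:nogo} either.

\section{Conclusions}
At dimension six, a graviton loop acts on brane matter through two operators, $Z_2$ and $Z_0$, one for each spin in the graviton propagator. We have computed both for a general renormalizable theory. The geometry of the bulk and the cut-off enter only through the two numbers $I_2$ and $I_0$.

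The title claim of \cite{RS} is confirmed, but for different reasons. In the two systems studied there the operator structure is of Lee-Wick type, and only the sign is wrong. For $\delta\geq1$ and a common $\xi$, the sign is wrong in every theory with charged matter, Yukawa couplings, or quartic couplings. In the standard model the structure is wrong as well, because gravity couples the scalar and fermionic currents with different strengths.

The result has two limitations. For $\delta>0$ the number $I_2$ is power divergent, so its value is not a prediction, and a UV completion can add dimension-six terms of its own. What we have fixed is the contribution of the graviton loop for any cut-off on the graviton propagator, and in particular the logarithmic divergence of each Kaluza-Klein mode. Terms of order $\kappa^4$, such as the axial four-fermion operator of \cite{GS}, lie beyond the order considered here.

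\end{document}
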